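\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\db#1{\mathbf{D}^b({#1})}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}}
\def\OO{{\mathcal O}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\bR{{\mathbf R}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Mg{\operatorname{M}}
\def\BM{\mathrm{BM}}
\def\eps{\varepsilon}

\title[]{Fourier--Mukai kernels with large support and Chow motives.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $X$ and $Y$ be smooth projective complex varieties of dimensions $n$ and $m.$
A fully faithful functor $F:\db{X}\to\db{Y}$ is given by a kernel
$\A\in\db{X\times Y}$ (see \cite{Or1}). The Chern character of $\A$ is not
homogeneous, so it compares the rational Chow motives of $X$ and $Y$ only up to
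Tate twists. Orlov \cite{Or2} conjectured that a single twist of the motive of $X$
is nevertheless a direct summand of the motive of $Y,$ and that the two motives
are isomorphic if $F$ is an equivalence. Theorem 1 of \cite{Or2} gives both
assertions when $m=n$ and the support $Z$ of $\A$ has dimension $n.$ How much
larger may the support be?

We show that components of dimensions $n+1$ and $n+2$ can be allowed, provided
they lie in a fibre product of this size. Namely, suppose that
$Z\subset X\times_B Y$ for some base $B,$ and that $X\times_B X$ and $Y\times_B Y$
have dimension at most $n+2$ over the images of those components of $Z$ whose
dimension exceeds $n.$ Then both assertions hold. This is the case $m=n$ of
Theorem \ref{main}, which treats every even value of $m-n.$ Nothing is assumed
about the singularities of the fibres or about finite-dimensionality of motives.
Odd values of $m-n$ are the subject of Theorem \ref{odd}. As an application, we
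prove Orlov's conjecture on equivalences for all fourfolds, except those with
numerically trivial canonical class and those fibred over a curve in threefolds
with numerically trivial canonical class (Theorem \ref{four}).

The closest earlier result is the case of equivalences between surfaces, due to
Huybrechts \cite{Hu2} (see also \cite{FV,MTY}). Ma, Tu and Yang \cite{MTY} showed
that, from dimension three on, the middle component of the Mukai vector of an
equivalence need not be invertible, even after twisting by line bundles. Our proof
consists in correcting this component. Abelian fibrations are studied in
\cite{MSY1}, and holomorphic symplectic varieties in \cite{MSY2,Ab2}. We use the
relative correspondences of Corti and Hanamura \cite{CH}, which were applied to
semismall maps by de Cataldo and Migliorini \cite{CM1}. The idea of separating
cohomological degrees by a signature comes from the recent work on derived
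invariance of Hodge numbers \cite{An,Ab1}. We apply it to each support in the
decomposition theorem.

Chow groups $A_r,$ cohomology and motives are taken with rational coefficients.
Motives are covariant, and $M\{k\}$ stands for $M(k)[2k],$ so that
$$
\Hom(\Mg(X)\{k\},\Mg(Y))=A_{n+k}(X\times Y).
$$
We keep track of the supports of correspondences. Classes on closed subsets of
$V_1\times V_2$ and $V_2\times V_3,$ proper over the smooth factors $V_i,$ compose
by refined intersection to a class on the set-theoretic composite. The same holds
in Borel--Moore homology, compatibly with the cycle map (see \cite{Fu,CH}). The
transpose of $x$ is denoted by $x^t.$ A class on a variety is regarded as a
correspondence supported on the diagonal.

Let $a\in A_*(Z)$ be the localized Chern character of $\A$ multiplied by the square
root of the Todd class of $X\times Y.$ By the Riemann--Roch theorem with supports
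\cite[Ch.~18]{Fu}, this construction turns convolution of kernels into composition,
and sends $\OO_\Delta$ to the identity. Let $\bar a$ be obtained from $a$ by
changing the signs of the components of odd codimension in $X\times Y.$ The right
and left adjoints of $F$ have kernels $\A^\vee\otimes\omega_X[n]$ and
$\A^\vee\otimes\omega_Y[m].$ The same change of signs multiplies the Todd class of
a variety by $e^{K},$ so the classes of these kernels are
$$
(-1)^n e^{K_X/2}\,\bar a^t\, e^{-K_Y/2}\qquad\text{and}\qquad
(-1)^m e^{-K_X/2}\,\bar a^t\, e^{K_Y/2}.
$$
Both adjoints are left inverse to $F.$ Therefore
\begin{equation}\label{adj}
\bar a^t\, e^{-K_Y/2}\,a=(-1)^n e^{-K_X/2},\qquad
\bar a^t\, e^{K_Y/2}\,a=(-1)^m e^{K_X/2}.
\end{equation}

Suppose first that $m=n+2k+1$ and $\dim Z\le n+k+1.$ Let $z$ be the component of
$a$ of dimension $n+k+1.$ In dimension $n+1$ either identity (\ref{adj}) reads
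$z^tz=0.$ In dimension $n$ their difference reads $z^tK_Yz=\pm2.$ Hence the matrix
$$
\begin{pmatrix} z^t\\ z^tK_Y\end{pmatrix}
\begin{pmatrix} K_Yz& z\end{pmatrix}=
\begin{pmatrix} \pm2&0\\ z^tK_Y^2z&\pm2\end{pmatrix}
$$
is invertible, and we get the first result.

\begin{theorem}\label{odd}
Let $X$ and $Y$ be smooth projective varieties of dimensions $n$ and $n+2k+1,$ and
let $F:\db{X}\to\db{Y}$ be a fully faithful functor whose kernel has support of
dimension at most $n+k+1.$ Then $\Mg(X)\{k\}\oplus\Mg(X)\{k+1\}$ is a direct summand
of $\Mg(Y).$
\end{theorem}

From now on $m=n+2k.$ Say that a correspondence between $V_1,V_2\in\{X,Y\}$ has
\emph{degree} $j$ if its dimension is $\frac12(\dim V_1+\dim V_2)-j.$ Degrees add
under composition. For $x=\sum x_j,$ with $x_j$ of degree $j,$ put
$x^*=\sum(-1)^jx_j^t.$ This is an anti-involution, and $\bar a^t=(-1)^{n+k}a^*.$
We symmetrize as in \cite{Ab1} and set
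$$
\alpha=\cosh(K_Y/2)^{1/2}\; a\;\cosh(K_X/2)^{-1/2}\in A_*(Z).
$$
The sum of the identities (\ref{adj}) becomes
\begin{equation}\label{unit}
\alpha^*\alpha=(-1)^k.
\end{equation}
If $F$ is an equivalence, then $k=0$ and also $\alpha\alpha^*=1.$ When $\alpha$ has no
components of negative degree, (\ref{unit}) shows that $\alpha_0$ is split
injective. This is the argument of \cite{Or2}. Our task is to compensate for the
negative components.

We do this in a slightly more general setting. Let $X$ and $Y$ be smooth connected
varieties of dimensions $n$ and $m=n+2k,$ with projective morphisms $f:X\to B$ and
$g:Y\to B$ to a quasi-projective variety. Let $B_0\subset B$ be a closed subset
whose preimages $X_0$ and $Y_0$ satisfy
\begin{equation}\label{dim}
\dim X_0\times_B X_0\le n+2,\qquad \dim Y_0\times_B Y_0\le m+2.
\end{equation}
Stratifying $B_0$ by the dimensions of the fibres, we see that
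$\dim X_0\times_BY_0\le n+k+2.$ Put $V=X\sqcup Y$ and $W=V\times_BV,$ and let $W_0$
be the part of $W$ over $B_0.$ Then $C=A_*(W)$ is an algebra, graded by the degree.
The image $I$ of $A_*(W_0)$ in $C$ is a two-sided ideal stable under transposition.
Let $J\subset I$ be the two-sided ideal of $C$ generated by $I^{<0}.$ We assume
given a correspondence $\alpha\in C$ from $X$ to $Y$ which satisfies (\ref{unit})
and whose components of negative degree lie in $I.$ The part of (\ref{unit}) of
degree zero gives
\begin{equation}\label{modJ}
(-1)^k\alpha_0^t\alpha_0-1_X\in J^0.
\end{equation}

By (\ref{dim}), cycles of negative degree have codimension at most one in the
components of $W_0.$ Let us recall why such cycles are controlled by homology
(cf.\ \cite[\S7]{Ja}). Let $Q$ be a quasi-projective scheme of dimension at most
$d.$ In dimensions $r\ge d$ the cycle map $A_r(Q)\to H^{\BM}_{2r}(Q)$ is bijective.
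For $r=d-1,$ take a smooth open subset $Q^\circ\subset Q_{\mathrm{red}}$ of pure
dimension $d,$ possibly empty, whose complement $Q'$ has smaller dimension. Take
also a smooth projective compactification $\widehat Q$ of $Q^\circ$ which maps to a
projective closure $\overline Q$ of $Q.$ There is an exact sequence
$$
H^1(Q^\circ)\to H^{\BM}_{2d-2}(Q')\to H^{\BM}_{2d-2}(Q)\to H^2(Q^\circ),
$$
and its second term is the space of $(d-1)$-cycles on $Q'.$ A Hodge class in
$H^2(Q^\circ)$ extends to a Hodge class on $\widehat Q,$ and so is the class of a
divisor. Hence all Hodge classes in $H^{\BM}_{2d-2}(Q)$ are algebraic. Next, let $z$
be a $(d-1)$-cycle homologous to zero, and choose $Q'$ to contain its support. Then
$z$ is the boundary of some $\xi\in H^1(Q^\circ).$ The boundary of $\xi$ in
$\widehat Q\setminus Q^\circ$ is a $\QQ$-divisor on $\widehat Q$ which is
homologically, and hence algebraically, trivial. Pushing it to $\overline Q$ and
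restricting to $Q,$ we recover $z.$ This proves the following form of the Lefschetz
theorem on $(1,1)$-classes.

\begin{proposition}\label{lef}
In negative degrees, every Hodge class in $H^{\BM}_*(W_0)$ is algebraic, and every
homologically trivial element of $A_*(W_0)$ is algebraically trivial.
\end{proposition}

We now determine how $J$ acts on cohomology. Put
$$
\K=\bR f_*\QQ_X[n]\oplus\bR g_*\QQ_Y(k)[m],
$$
and let $P^i$ be the perverse cohomology sheaves of $\K.$ The algebra
$H^{\BM}_*(W)$ is isomorphic to the algebra $\bigoplus_i\Hom(\K,\K[i]),$ computed in
the constructible derived category (see \cite{CH} or \cite[8.6.7]{CG}). By Saito's
theorems \cite{Sa1,Sa2}, $\K$ is a complex of Hodge modules isomorphic to
$\bigoplus P^i[-i],$ each $P^i$ is semisimple of weight $n+i,$ and an ample class
$L\in C^1$ on $V$ gives isomorphisms $L^i:P^{-i}\to P^i(i).$ The identification with
Borel--Moore homology comes from the six operations. So an element of $C^j$ defines
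a morphism $\K\to\K(j)[2j]$ of complexes of Hodge modules, and every such morphism
defines a Hodge class of degree $j$ in $H^{\BM}_*(W).$

Let $T$ run over the simple summands of all the $P^i,$ taken up to isomorphism and
Tate twist. Consider the multiplicity spaces
$$
E_T^i=\bigoplus_l\Hom(T(l),P^i),\qquad E_T=\bigoplus_iE_T^i=E_T(X)\oplus E_T(Y).
$$
These are finite-dimensional vector spaces over the division algebra $\End T,$ and
maps between them are understood to be linear over it. By weights, the indices $i$
with $E^i_T\ne0$ all have the same parity. We get a homomorphism
$$
\rho: C\to\prod_T\End(E_T),
$$
under which $C^j$ raises $i$ by $2j.$ A homogeneous element lies in the kernel of
$\rho$ if and only if it acts by zero on every $P^i.$ Call $T$ \emph{special} if its
support lies in $B_0$ and $E_T\ne E_T^0.$

If the support of $T$ is not in $B_0,$ then $I$ kills $E_T,$ as one sees by
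restricting to $B\setminus B_0.$ If $E_T=E^0_T,$ then all elements of negative degree
kill $E_T.$ Thus $J$ kills $E_T$ whenever $T$ is not special.

Let $T$ be special, and let $\phi\in\End(E_T)$ raise $i$ by $2j,$ where $j<0.$
Extend $\phi$ by zero to the other factors. A splitting of $\K$ lifts it to a
morphism $\K\to\K(j)[2j]$ which vanishes over $B\setminus B_0.$ The corresponding
Hodge class comes from a Hodge class on $W_0.$ Indeed, the localization sequence
remains exact on the parts of lowest weight, and these are polarizable Hodge
structures. Proposition \ref{lef} now shows that $\phi\in\rho(I^{j}).$

Let $r>0$ be the largest index with $E^r_T\ne0.$ The inverse of
$L^r:E_T^{-r}\to E_T^r$ is a nonzero element of $\rho(I^{-r}),$ so $r\le2$ by
(\ref{dim}). Further, $\rho(J)$ contains $\Hom(E_T^i,E_T^{-r})$ for every $i.$ For
$i>-r$ this has just been shown, and for $i=-r$ it follows by composing with $L^r.$
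In the same way, $\rho(J)$ contains $\Hom(E_T^r,E_T^{i'})$ for every $i'.$ The
products
$$
\Hom(E_T^r,E_T^{i'})\cdot L^r\cdot\Hom(E_T^i,E_T^{-r})
$$
span $\Hom(E_T^i,E_T^{i'}),$ and we arrive at the next statement.

\begin{proposition}\label{image}
The image $\rho(J)$ is the product of the algebras $\End(E_T)$ over all special
$T.$ For special $T$ one has $E^i_T=0$ when $|i|>2.$
\end{proposition}

The next step is to prove that
\begin{equation}\label{ineq}
\dim E_T^i(X)\le\dim E^i_T(Y)\quad\text{for all special $T$ and all $i$}.
\end{equation}
By (\ref{unit}), $\alpha$ embeds $E_T(X)$ in $E_T(Y).$ If the indices of $T$ are odd,
then they are $\pm1,$ and the two pieces are identified by $L.$ This gives
(\ref{ineq}) in the odd case.

Let now $T$ be any summand with even indices, $S$ its support, and $s\in S$ a
general point. Take a slice of $B$ transverse to $S$ at $s.$ Its preimage $X'$ in
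$X$ is smooth along $f^{-1}(s),$ of dimension $n'=n-\dim S.$ The part of the $i$-th
perverse cohomology of $\bR f_*\QQ_X[n]$ with strict support $S$ is generically a
variation of Hodge structure. Its fibre $H^i_X$ at $s$ has weight $n'+i,$ and is the
quotient of $H^{n'+i}_{f^{-1}(s)}(X')$ by the kernel of the intersection pairing
$\langle\ ,\ \rangle$ on $X'.$ For $u\in H^i_X\otimes\CC$ of type $(p,q),$ put
$$
h_X(u,v)=(\sqrt{-1})^{p-q}(-1)^{w(w-1)/2}\langle u,\bar v\rangle,\qquad w=p+q,
$$
where $\bar v$ is the complex conjugate. This pairs $H^i_X$ with $H^{-i}_X.$ The
relative Hodge--Riemann relations say that $h_X(u,L^iu)>0$ for every nonzero
$u\in H^{-i}_X\otimes\CC$ of pure type with $i\ge0$ and $L^{i+1}u=0.$ For these facts
see \cite[5.3.1]{Sa1} and \cite[\S2.1]{CM2}. The signs in these relations depend
only on $i$ and on the dimensions, so they can be read off from a trivial family
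over $S,$ where they are the classical ones. Define $H^i_Y,$ of weight $n'+2k+i,$ and
$h_Y$ in the same way. Elements of $C$ restrict to correspondences between the
slices. By the projection formula, transposed correspondences are adjoint for
$\langle\ ,\ \rangle.$

Fix a value of $p-q$ which occurs in the fibre of $T$ at $s.$ Let
$U_X^i\subset H^i_X\otimes\CC$ be the part which belongs to the twists of $T$ and has
this value of $p-q,$ and define $U_Y^i$ likewise. The dimensions of $U^i_X$ and
$U^i_Y$ are those of $E^i_T(X)$ and $E^i_T(Y)$ multiplied by one and the same positive
integer. The form $h_X$ is Hermitian on $U_X=\bigoplus U^i_X,$ since the weights of
$U^i_X$ and $U_X^{-i}$ agree modulo $4.$ For $i>0$ it is hyperbolic on
$U_X^{-i}\oplus U_X^i.$ The Lefschetz decomposition of $U^0_X$ is orthogonal, and on
the image under $L^l$ of the primitive part of $U_X^{-2l}$ the form is definite of
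sign $(-1)^l.$ So a Lefschetz string of length $2l+1$ has signature $(l+1,l)$ for even
$l$ and $(l,l+1)$ for odd $l.$ Consequently, the signature of $U_X$ is
\begin{equation}\label{sign}
\Bigl(\ \sum_{i\equiv0\,(4)}\dim U^i_X,\ \sum_{i\equiv2\,(4)}\dim U^i_X\Bigr),
\end{equation}
and similarly for $U_Y.$ When $B$ is a point, this is the computation of \cite{Ab1}.
The component $\alpha_j$ raises the weight $w$ by $2(k+j),$ which multiplies
$(-1)^{w(w-1)/2}$ by $(-1)^{k+j}.$ Hence, by (\ref{unit}),
$$
h_Y(\alpha u,\alpha v)=(-1)^kh_X(u,\alpha^*\alpha v)=h_X(u,v).
$$
So each entry of (\ref{sign}) is at most the corresponding entry for $Y.$ If $T$ is
special, these entries are $\dim U_X^0$ and $2\dim U_X^{2}=2\dim U_X^{-2},$ by
Proposition \ref{image}. This finishes the proof of (\ref{ineq}).

We can now correct $\alpha_0.$ For each special $T,$ use (\ref{ineq}) to choose a
graded embedding $E_T(X)\to E_T(Y)$ and a graded left inverse of it. By Proposition
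\ref{image} there are correspondences
$$
\gamma\in\alpha_0+J^0,\qquad \delta\in(-1)^k\alpha_0^t+J^0,
$$
from $X$ to $Y$ and from $Y$ to $X,$ which induce the chosen maps. Put
$\eps=\delta\gamma-1_X.$ By (\ref{modJ}) it lies in $J^0,$ so it kills $E_T$ when $T$
is not special. It kills the remaining $E_T$ by construction. An endomorphism of
$\K$ which vanishes on perverse cohomology is nilpotent. Therefore some power
$\nu$ of $\eps$ is homologically trivial on $W.$

Homologically trivial correspondences are not known to be nilpotent in general.
What helps here is that $\eps$ lies in $J^0.$ It is a sum of products $xcy$ with
$c\in I^{-i},$ $i>0,$ and $\deg x+\deg y=i.$ At least one of $x$ and $y$ has degree
less than $i,$ so either $xc$ or $cy$ lies in $I^{<0}.$ Thus
\begin{equation}\label{key}
\nu\eps\nu\ \in\ \nu I^{<0}\,C+C\,I^{<0}\nu.
\end{equation}
An element of $\nu I^{<0}$ or of $I^{<0}\nu$ is represented by a class of negative
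degree on $W_0.$ This class is homologically trivial on $W_0,$ because composition
with supports is defined on homology classes. By Proposition \ref{lef} it is
algebraically trivial. Hence $\nu\eps\nu$ is algebraically trivial on $W.$

Write $\nu\eps\nu=\Gamma_*\zeta,$ where $\zeta$ is a zero-cycle of degree zero on a
smooth projective curve $\Sigma$ and $\Gamma\in A_*(\Sigma\times W).$ Composing $l$
copies of $\Gamma$ gives a class on $\Sigma^l\times W$ which sends $\zeta^{\times l}$
to $(\nu\eps\nu)^l.$ By the theorem of Voevodsky and Voisin \cite{Vo,Vs},
$\zeta^{\times l}=0$ in $A_0(\Sigma^l)$ for large $l.$ So $\eps$ is nilpotent in $C.$

If also $\alpha\alpha^*=(-1)^k,$ then $\dim E_T(X)=\dim E_T(Y),$ so the chosen
embeddings are isomorphisms. The same reasoning then applies to $\gamma\delta-1_Y.$
We have proved the following.

\begin{proposition}\label{corr}
Assume (\ref{dim}). Let $\alpha\in C$ be a correspondence from $X$ to $Y$ such that
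$\alpha^*\alpha=(-1)^k$ and $\alpha_j\in I$ for $j<0.$ Then there are
$\gamma,\delta\in C^0,$ from $X$ to $Y$ and from $Y$ to $X,$ congruent modulo $J$ to
$\alpha_0$ and $(-1)^k\alpha_0^t,$ such that $\delta\gamma-1_X$ is nilpotent. If
$\alpha\alpha^*=(-1)^k,$ then $\gamma\delta-1_Y$ is nilpotent too.
\end{proposition}

Let us return to the functor $F.$ The components of negative degree of its class
$\alpha\in A_*(Z)$ are supported on the components of $Z$ of dimension greater than
$n+k.$ A unipotent endomorphism is invertible, so Proposition \ref{corr} gives the
main result.

\begin{theorem}\label{main}
Let $X$ and $Y$ be smooth projective complex varieties of dimensions $n$ and
$m=n+2k,$ with morphisms to a projective variety $B.$ Let $F:\db{X}\to\db{Y}$ be a
fully faithful functor whose kernel has support $Z\subset X\times_BY.$ Let
$B_0\subset B$ be the union of the images of the irreducible components of $Z$ of
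dimension greater than $n+k,$ and assume that its preimages $X_0$ and $Y_0$ satisfy
$$
\dim X_0\times_BX_0\le n+2,\qquad \dim Y_0\times_BY_0\le m+2.
$$
Then the rational Chow motive $\Mg(X)\{k\}$ is a direct summand of $\Mg(Y).$ If $F$
is an equivalence, then $\Mg(X)\cong\Mg(Y).$ Both statements hold already for
relative Chow motives over $B.$
\end{theorem}

When $B$ is a point, $B_0$ is empty and $k=0,$ this is Orlov's theorem with rational
coefficients. When $B_0=B$ is a point, it includes the case of surfaces. Integral
coefficients are no longer possible, as an abelian surface not isomorphic to its
dual shows. The hypothesis holds whenever the fibres of $X$ and $Y$ over $B$ have
dimension at most two. So the theorem applies to relative Fourier--Mukai transforms
(see e.g.\ \cite{BM}) between equidimensional fibrations in elliptic curves, K3
surfaces or abelian surfaces, over a base of any dimension. The fibres may also
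jump: for $m=n,$ fibres of dimension $d$ are allowed over a locus of dimension
$n+2-2d.$

For the rest of the paper $F$ is an equivalence, and we construct a base from $Z$
itself. The fibres $Z_x\subset Y$ and $Z^y\subset X$ of $Z$ are the supports of
$F(\OO_x)$ and $F^{-1}(\OO_y).$ They are nonempty and connected
\cite[Ch.~6]{Hu1}. If a morphism $f:X\to B$ is constant on each $Z^y,$ then the image
of $Z$ in $B\times Y$ is proper and bijective over the smooth variety $Y.$ So this
image is the graph of a morphism $g:Y\to B,$ and $Z\subset X\times_BY.$

Suppose that all $Z_x$ and $Z^y$ have dimension at most one. For $y'\ne y$ the
objects $F^{-1}(\OO_y)$ and $F^{-1}(\OO_{y'})$ are orthogonal, so $Z^y\cap Z^{y'}$ has
no isolated points. If this intersection is nonempty, it therefore contains a
component of $Z^y.$ Choosing a point $x_i$ on each component of $Z^y,$ we conclude
that
$$
R_y:=\bigcup_{x\in Z^y}Z_x=\bigcup_iZ_{x_i}
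$$
has dimension at most one. If $\dim Z=n,$ Theorem \ref{main} applies with $B$ a
point. Otherwise, a component of $Z$ of dimension $n+1$ is an equidimensional family
of curves over $X.$ It defines a morphism $f$ from $X$ onto a subvariety $B$ of the
Chow variety of $Y$ (see \cite[I.3]{Ko}). For $x\in Z^y$ the cycles $f(x)$ are
supported on $R_y,$ so $f$ is constant on $Z^y$ and we obtain $g:Y\to B.$ If $y$ lies
on the cycle $b\in B,$ then $f^{-1}(b)\subset Z^y$ and $g^{-1}(b)\subset R_y.$ Thus all
fibres of $f$ and $g$ have dimension at most one, and Theorem \ref{main} gives a
statement in which no base appears.

\begin{corollary}
If an equivalence $\db{X}\simeq\db{Y}$ and its inverse send all skyscraper sheaves
to objects with support of dimension at most one, then $\Mg(X)\cong\Mg(Y).$
\end{corollary}

For an arbitrary equivalence a base exists generically. Call two points of $X$
equivalent if they are joined by a chain of the sets $Z^y.$ These sets form a proper
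family of connected subvarieties which cover $X.$ By Campana's quotient theorem
(\cite{Ca}, \cite[IV.4.16]{Ko}) there are a dense open subset $X^\circ\subset X$ and
a proper surjective morphism $f:X^\circ\to B$ whose fibres are equivalence classes.

The class $K_X$ is numerically trivial on these fibres. Indeed, the two adjoints of
$F$ coincide, so $\A\otimes\omega_X\cong\A\otimes\omega_Y.$ The pullback of $\A$ to a
smooth projective curve mapping to $Z$ has a cohomology sheaf of positive rank. Hence
$K_X$ and $K_Y$ have equal degrees on such a curve (cf.\ \cite{Ka}). It follows that
numerical triviality of the canonical class passes from a closed subset of $X$ or
$Y$ to its image under the correspondence $Z.$ An equivalence class is the countable
union of the closed sets obtained in this way from a point, and any irreducible
curve in it lies in one of them.

Assume that the general fibre of $f$ has dimension at most two. Each $Z^y$ lies
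either in $X^\circ$ or in its complement, and the points $y$ of the first kind form a
dense open subset $Y^\circ\subset Y.$ As above we get a morphism $g:Y^\circ\to B.$ It
is proper and surjective, because $Z\cap(X^\circ\times Y)$ is proper and surjective
over $B$ and maps onto $Y^\circ.$ Shrinking $B,$ we may assume that it is affine and
that all fibres of $f$ and $g$ have dimension at most two. Put
$V^\circ=X^\circ\sqcup Y^\circ$ and $D=V\setminus V^\circ.$ By properness,
$$
\widetilde W=(V^\circ\times_BV^\circ)\cup(D\times D)
$$
is a closed equivalence relation on $V,$ and it contains $Z.$ So
$\widetilde C=A_*(\widetilde W)$ is a graded algebra which contains $\alpha$ and maps
onto $C=A_*(V^\circ\times_BV^\circ).$ The kernel $G$ of this homomorphism consists of
the classes coming from $D\times D.$

Apply Proposition \ref{corr} to $X^\circ$ and $Y^\circ,$ with $B_0=B.$ The ideal $J$
is then the image of the ideal $\widetilde J$ generated by $\widetilde C^{<0}.$ So we
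can lift $\gamma$ and $\delta$ to elements of $\alpha_0+\widetilde J^0$ and
$\alpha_0^t+\widetilde J^0.$ Now $\eps=\delta\gamma-1_X$ lies in $\widetilde J^0,$ and
some power $\nu$ of $\eps$ lies in $G.$ The same holds for $\gamma\delta-1_Y.$ Elements
of $G$ kill zero-cycles, which can be moved off $D.$ Hence $\gamma$ induces an
isomorphism $A_0(X)\to A_0(Y).$ Moreover, the degree count which gave (\ref{key})
shows that $\nu\eps\nu$ lies in the ideal generated by $G^{<0}.$

Let now $n=4.$ Say that a motive is \emph{of curve type} if it is a summand of a
finite sum of Tate twists of motives of curves. An element of $G^{<0}$ has dimension
at least $5.$ It therefore comes from cycles of codimension at most one on products
$D_1\times D_2$ of resolutions of components of $D.$ Such a cycle is a combination of
external products and pullbacks of Poincar\'e divisors. The former factor through
Tate motives, and the latter through twists of the motives $h^1$ of abelian
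varieties, which are of curve type. We conclude that $\delta\gamma$ and
$\gamma\delta$ are unipotent, and so $\gamma$ is invertible, in the quotient of the
category of Chow motives by the morphisms which factor through motives of curve
type.

Choose a lift $\delta'$ of the inverse of $\gamma,$ and write $1-\delta'\gamma=vu,$
where $u:\Mg(X)\to N$ and $N$ is of curve type. Then $(\gamma,u)$ is split injective.
Its complement $N'$ vanishes in the quotient category, so it is of curve type too.
Thus
\begin{equation}\label{stab}
\Mg(X)\oplus N'\cong\Mg(Y)\oplus N.
\end{equation}

Let us compare the Hodge structures of $N$ and $N'.$ In even degrees they are
spanned by Hodge classes. Apply (\ref{sign}) to $X$ and $Y$ over a point, with
$T=\QQ.$ It shows that $X$ and $Y$ have the same number of independent Hodge classes
in $H^2\oplus H^6$ and in $H^0\oplus H^4\oplus H^8,$ and hence in each degree. This is
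the argument of \cite{An,Ab1}. In odd degrees, $H^1(X)\cong H^1(Y)$ because the Picard
varieties are isogenous \cite{PS}. Since $\alpha$ identifies the total odd cohomology
up to Tate twists, hard Lefschetz and semisimplicity give $H^i(X)\cong H^i(Y)$ for all
odd $i.$ By (\ref{stab}), $N$ and $N'$ therefore have isomorphic Hodge structures in
every degree.

On a product of two curves, Hodge classes are algebraic and homologically trivial
cycles are algebraically trivial. So the Hodge realization is full on motives of
curve type, and the endomorphisms it kills are nilpotent. It follows that
$N\cong N'$ and that the ring $\End N$ is semilocal. A module with semilocal
endomorphism ring cancels from direct sums \cite{Ev}. Regarding the motives in
(\ref{stab}) as projective modules over the endomorphism ring of their sum, we may
cancel $N.$ We have obtained the following theorem.

\begin{theorem}\label{four}
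Let $X$ and $Y$ be smooth projective complex varieties of dimension $n$ with
$\db{X}\simeq\db{Y}.$ Assume that no dense open subset of $X$ has a proper morphism,
possibly constant, whose general fibre has dimension at least three and numerically
trivial canonical class. Then some correspondence induces an isomorphism
$A_0(X)\cong A_0(Y).$ If $n=4,$ then the rational Chow motives $\Mg(X)$ and $\Mg(Y)$ are
isomorphic.
\end{theorem}

The assumption holds if $K_X$ or $-K_X$ has Iitaka dimension at least $n-2,$ since
the Iitaka dimension of either class is at most the dimension of the base of such a
morphism. A proper morphism from an open subset of $X$ onto a curve extends to a
morphism from $X$ onto a complete curve. So for $n=4$ the only exceptions are the two
named at the beginning. In particular, Orlov's conjecture holds for all fourfolds of
Kodaira dimension at least two.

These results do not prove the conjecture in general. We also do not know whether the
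bound on the fibre squares in Theorem \ref{main} can be replaced by a bound on $Z$
alone. Raising the bound from $n+2$ to $n+3$ would include all equivalences between
Calabi--Yau threefolds. At that point cycles of codimension two acquire negative
degree, and Proposition \ref{lef} is no longer available.

\begin{thebibliography}{MSY2}

\bibitem[Ab1]{Ab1} R.~Abuaf, \emph{Hirzebruch signature theorem on Hochschild
homology, with applications to derived invariance of Hodge numbers},
arXiv:2609.08917.

\bibitem[Ab2]{Ab2} R.~Abuaf, \emph{Derived invariance of holomorphic two-forms and
homological motives of stably holomorphically symplectic varieties},
arXiv:2611.11708.

\bibitem[An]{An} B.~Antieau, \emph{Hodge numbers are derived invariants for complex
fourfolds}, 2026, \url{https://antieau.github.io/2026/07/31/hodge-fourfolds.html}.

\bibitem[BM]{BM} T.~Bridgeland, A.~Maciocia, \emph{Fourier--Mukai transforms for K3
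and elliptic fibrations}, J. Algebraic Geom. 11 (2002), 629--657.

\bibitem[Ca]{Ca} F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique
faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981), 187--223.

\bibitem[CM1]{CM1} M.~de Cataldo, L.~Migliorini, \emph{The Chow motive of semismall
resolutions}, Math. Res. Lett. 11 (2004), 151--170.

\bibitem[CM2]{CM2} M.~de Cataldo, L.~Migliorini, \emph{The Hodge theory of algebraic
maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem[CG]{CG} N.~Chriss, V.~Ginzburg, \emph{Representation theory and complex
geometry}, Birkh\"auser, 1997.

\bibitem[CH]{CH} A.~Corti, M.~Hanamura, \emph{Motivic decomposition and intersection
Chow groups, I}, Duke Math. J. 103 (2000), 459--522.

\bibitem[Ev]{Ev} E.~G.~Evans, \emph{Krull--Schmidt and cancellation over local
rings}, Pacific J. Math. 46 (1973), 115--121.

\bibitem[FV]{FV} L.~Fu, C.~Vial, \emph{A motivic global Torelli theorem for isogenous
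K3 surfaces}, Adv. Math. 383 (2021), 107674.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Hu1]{Hu1} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic
geometry}, Oxford Univ. Press, 2006.

\bibitem[Hu2]{Hu2} D.~Huybrechts, \emph{Motives of derived equivalent K3 surfaces},
Abh. Math. Semin. Univ. Hambg. 88 (2018), 201--207.

\bibitem[Ja]{Ja} U.~Jannsen, \emph{Mixed motives and algebraic K-theory}, Lecture
Notes in Math. 1400, Springer, 1990.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential
Geom. 61 (2002), 147--171.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[MTY]{MTY} S.~Ma, Y.~Tu, S.~Yang, \emph{On a conjecture of Orlov},
arXiv:2612.33890.

\bibitem[MSY1]{MSY1} D.~Maulik, J.~Shen, Q.~Yin, \emph{Perverse filtrations and
Fourier transforms}, Acta Math. 234 (2025), 1--69.

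\bibitem[MSY2]{MSY2} D.~Maulik, J.~Shen, Q.~Yin, \emph{On the Orlov conjecture for
hyper-K\"ahler varieties via hyperholomorphic bundles}, arXiv:2601.20289.

\bibitem[Or1]{Or1} D.~Orlov, \emph{Equivalences of derived categories and K3
surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem[Or2]{Or2} D.~Orlov, \emph{Derived categories of coherent sheaves and
motives}, Russian Math. Surveys 60 (2005), 1242--1244; arXiv:math/0512620.

\bibitem[PS]{PS} M.~Popa, C.~Schnell, \emph{Derived invariance of the number of
holomorphic 1-forms and vector fields}, Ann. Sci. \'Ecole Norm. Sup. 44 (2011),
527--536.

\bibitem[Sa1]{Sa1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24
(1988), 849--995.

\bibitem[Sa2]{Sa2} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990),
221--333.

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{A nilpotence theorem for cycles algebraically
equivalent to zero}, Internat. Math. Res. Notices (1995), no.~4, 187--198.

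\bibitem[Vs]{Vs} C.~Voisin, \emph{Remarks on zero-cycles of self-products of
varieties}, in: Moduli of vector bundles, Dekker, 1996, 265--285.

\end{thebibliography}

\end{document}
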